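\documentclass[12pt]{amsart}

\usepackage{amssymb,bm}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{The Optimal Constant in Pisot's Countability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $c>0$, consider the numbers $\theta>1$ such that $\limsup_{n}\|\lambda\theta^n\|\le c(\theta+1)^{-2}$ for some $\lambda>0$. They form a countable set if $c<1/2$ (Pisot, 1938) and an uncountable set if $c>1$ (Boyd, 1969). We prove that this set has positive Hausdorff dimension for every $c>1/2$, so that Pisot's constant is optimal. The threshold is also $1/2$ for the condition $\limsup_n\|\theta^n\|\le c(\theta+1)^{-1}$, and for the inhomogeneous forms of both problems.
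\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A classical question on distribution modulo one is how close to the integers a geometric progression can stay. Write $\|x\|$ for the distance from~$x$ to~$\Z$. Koksma~\cite{Koksma} showed that, for fixed $\lambda>0$, the sequence $(\lambda\theta^n)$ is uniformly distributed modulo one for almost all $\theta>1$. At the other extreme, $\|\theta^n\|\to0$ when $\theta$ is a Pisot number. It is a long-standing problem whether $\|\lambda\theta^n\|\to0$ can happen for a transcendental $\theta>1$.

In 1938, Pisot~\cite{Pisot} proved that at most countably many~$\theta$ can behave in this way. His argument gives more: the set
\begin{equation}\label{eq:P}
	\Bigl\{\theta>1\colon \limsup_{n\to\infty}\|\lambda\theta^n\|\le\frac{c}{(\theta+1)^2}\ \text{ for some $\lambda>0$}\Bigr\}
\end{equation}
is countable whenever $c<1/2$. The reason is that the integers~$a_n$ nearest to~$\lambda\theta^n$ eventually form what is now called a Pisot sequence, that is, $a_{n+1}$ is the integer nearest to $a_n^2/a_{n-1}$.

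In 1969, Boyd~\cite{Boyd} showed that the order of magnitude in~\eqref{eq:P} is the right one. Allowing two choices for~$a_{n+1}$ at every step, he constructed uncountably many~$\theta$, and hence transcendental ones, with a bound for $\|\lambda\theta^n\|$ which is asymptotic to~$\theta^{-2}$ as $\theta\to\infty$. Thus the set~\eqref{eq:P} is uncountable for $c>1$, and the transition from countable to uncountable takes place somewhere in $[1/2,1]$. To our knowledge, this gap has not been narrowed since.

The same gap appears when $\lambda$ is fixed, say $\lambda=1$. The condition $\limsup_n\|\theta^n\|\le c/(\theta+1)$ defines a countable set for $c<1/2$, whereas the usual construction by nested intervals yields an uncountable set only for $c>1$.

Accounts of this circle of problems are given in~\cite{Bertin,Bugeaud}. For further constructions and metric results, see~\cite{BLR,BM,Dubickas,Kahane}.

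\subsection{Results}

We show that the transition occurs at $c=1/2$ in both problems. Arbitrary targets cause no extra difficulty, so we fix a real sequence $(r_n)$ and a number $\xi>0$, and put
\[ \Delta_1(\theta):=\limsup_{n\to\infty}\|\xi\theta^n-r_n\|,\qquad
\Delta_2(\theta):=\inf_{\lambda>0}\limsup_{n\to\infty}\|\lambda\theta^n-r_n\|. \]
The subscript $d\in\{1,2\}$ counts the free parameters. In this notation, Pisot's result reads as follows; its short proof is recalled in Section~\ref{ss:basic}.

\begin{thm}[Pisot~\cite{Pisot}]\label{t:pisot}
	Let $d\in\{1,2\}$. There are at most countably many $\theta>1$ with $\Delta_d(\theta)<\frac12(\theta+1)^{-d}$.
\end{thm}

For results in the opposite direction, the natural sets are
\[ E_d(c):=\bigl\{\theta>1\colon\Delta_d(\theta)\le c(\theta-1)^{-d}\bigr\}. \]
Our main theorem says that they are large near every integer $q\ge3$ as soon as $c>1/2$.

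\begin{thm}\label{t:half}
	Let $d\in\{1,2\}$ and $1/2<c<1$. For every integer $q\ge3$ and every $\epsilon>0$,
	\[ \hdim\bigl(E_d(c)\cap(q,q+\epsilon)\bigr)\ge\frac{(2c-1)\log2}{4\log q}. \]
\end{thm}

\begin{cor}\label{c:sharp}
	Let $d\in\{1,2\}$. The set $\{\theta>1\colon\Delta_d(\theta)\le c(\theta+1)^{-d}\}$ is at most countable if $c<1/2$, and has positive Hausdorff dimension if $c>1/2$. Moreover, for every $c>1/2$ there are a transcendental $\theta>1$ and a real $\lambda\ge1$ such that
	\[ \|\lambda\theta^n\|\le\frac{c}{(\theta+1)^2}\quad\text{for all $n\ge0$}. \]
\end{cor}
\begin{proof}
	The case $c<1/2$ is contained in Theorem~\ref{t:pisot}. If $c>1/2$, choose $c'$ with $1/2<c'<\min(c,1)$, and then $q$ so large that $c'(\theta-1)^{-d}<c(\theta+1)^{-d}$ for all $\theta>q$. Now apply Theorem~\ref{t:half} to~$c'$. For the last assertion take $d=2$ and $r_n=0$, pick a transcendental $\theta>q$ in $E_2(c')$, and multiply a suitable~$\lambda$ by a large power of~$\theta$.
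\end{proof}

The numbers produced by Theorem~\ref{t:half} lie close to integers. A different argument goes below Boyd's constant in every interval beyond~$3$.

\begin{thm}\label{t:all}
	Let $d\in\{1,2\}$ and $3/4<c<1$. For every nonempty open interval $U\subset(3,\infty)$,
	\[ \hdim\bigl(E_d(c)\cap U\bigr)>0. \]
\end{thm}

We do not decide the endpoint $c=1/2$ in Corollary~\ref{c:sharp}, nor whether $3/4$ can be lowered to $1/2$ in Theorem~\ref{t:all}.

Both theorems are proved by building Cantor sets from sequences which, when $d=2$, satisfy $|a_{n+1}-a_n^2/a_{n-1}|\le c$. This framework is that of Pisot and Boyd. What changes for $c<1$ is that a second choice for~$a_{n+1}$ exists only if $a_n^2/a_{n-1}$ falls in a certain arc of length $2c-1$ modulo one. We have no control over these fractional parts along an individual sequence, and they may miss the arc forever, as they do for $a_n=q^n$. We therefore compare different continuations of one sequence. Their differences obey an almost linear recurrence, in which the unknown fractional parts cancel. For suitable~$\theta$, this recurrence forces earlier choices to create later ones.

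\subsection{Notation}
The following conventions are used below.
\begin{itemize}
	\item $d\in\{1,2\}$ and $c\in(1/2,1)$ are fixed;
	\item bold letters $\bm a,\bm b,\bm u,\dotsc$ stand for finite or infinite sequences indexed by consecutive integers;
	\item $J=[A,B]$ always denotes an interval with $3<A<B$;
	\item $\sharp S$ is the number of elements of~$S$, and $\hdim$ is Hausdorff dimension;
	\item for $\zeta\in\R$, the operator $D_\zeta$ is defined by
	\[ (D_\zeta\bm b)_m=\begin{cases}
		b_m-\zeta b_{m-1}, & d=1,\\
		b_m-2\zeta b_{m-1}+\zeta^2b_{m-2}, & d=2;
	\end{cases} \]
	it multiplies the generating series $\sum b_mz^m$ by $(1-\zeta z)^d$.
\end{itemize}

\section{Admissible sequences}\label{sc:adm}

\subsection{Basic properties of admissible sequences}\label{ss:basic}

For a sequence $\bm a=(a_m)$ of positive real numbers, define the \emph{ratios} and the \emph{errors}
\[ \vartheta_m(\bm a):=\begin{cases}
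	(a_m/\xi)^{1/m}, & d=1,\\
	a_m/a_{m-1}, & d=2,
\end{cases}
\qquad e_m(\bm a):=a_m-\vartheta_{m-1}(\bm a)\,a_{m-1}. \]
We drop the argument~$\bm a$ when it is clear. All errors of the progression $(\lambda\theta^m)$ vanish, provided that $\lambda=\xi$ in the case $d=1$.

\begin{lem}\label{l:mvt}
	Let $\bm a,\bm a'$ be positive sequences for which $e_m$ is defined. Then
	\[ e_m(\bm a)-e_m(\bm a')=\bigl(D_{\zeta_m}(\bm a-\bm a')\bigr)_m \]
	for some $\zeta_m\in\R$. If $d=2$, then $\zeta_m$ lies between $\vartheta_{m-1}(\bm a)$ and $\vartheta_{m-1}(\bm a')$. If $d=1$, the same is true of $(1-1/m)\zeta_m$.
\end{lem}
\begin{proof}
	Use the mean value theorem. For $d=2$, the gradient of $(u,v)\mapsto v^2/u$ is $(-\zeta^2,2\zeta)$ with $\zeta=v/u$, and $v/u$ is monotone on segments of the positive quadrant. For $d=1$, the derivative of $v\mapsto v(v/\xi)^{1/(m-1)}$ is $\frac m{m-1}(v/\xi)^{1/(m-1)}$.
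\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pisot}]
	Choose $\lambda>0$, with $\lambda=\xi$ if $d=1$, such that $\limsup_m\|\lambda\theta^m-r_m\|<\frac12(\theta+1)^{-d}$. Let $a_m$ be a point of $r_m+\Z$ nearest to~$\lambda\theta^m$. Then $\vartheta_m(\bm a)\to\theta$, and Lemma~\ref{l:mvt} with $a_m'=\lambda\theta^m$ gives $|e_m(\bm a)|<1/2$ for all~$m$ beyond some index~$n$. Hence the triple $(n,a_{n-1},a_n)$ determines all later terms, and so it determines~$\theta$. There are only countably many such triples.
\end{proof}

\begin{defn}
	A finite or infinite positive sequence $(a_{k-1},a_k,\dotsc)$ with $k\ge2$ is \emph{admissible} if $a_m\in r_m+\Z$ for each of its terms and $|e_m|\le c$ for each of its indices $m>k$. A finite admissible sequence is called a \emph{word}, and the index of its last term is its \emph{level}. An \emph{extension} of a word is an admissible sequence which begins with that word. Two words are \emph{incomparable} if neither extends the other.
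\end{defn}

\begin{defn}
	A word of level~$n$ is \emph{$J$-confined} if $a_n\ge1$ and
	\[ \bigl[\vartheta_n-2/a_n,\ (1+1/n)(\vartheta_n+2/a_n)\bigr]\subset J. \]
	Its \emph{standard extension} is the infinite extension with $e_m\in(-1/2,1/2]$ for all $m>n$.
\end{defn}

Part~(a) of the next lemma shows that the standard extension exists. The estimates behind (b) and~(c) are classical, see~\cite{Boyd,Pisot}.

\begin{lem}\label{l:basic}
	Let $\bm u$ be a $J$-confined word of level~$n$. The following statements hold.
	\begin{enumerate}[\upshape(a)]
		\item Appending to~$\bm u$ any point of $r_{n+1}+\Z$ within distance~$c$ of $\vartheta_nu_n$ gives a $J$-confined word. For any two extensions of~$\bm u$, the numbers $\zeta_m$ with $m>n$ in Lemma~\ref{l:mvt} belong to~$J$.
		\item For every infinite extension $\bm a$ of~$\bm u$, the limit $\theta(\bm a):=\lim_m\vartheta_m(\bm a)$ exists and belongs to $E_d(c)\cap J$.
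		\item There is a constant $C=C(\bm u,c,\xi)$ such that, if $\bm a,\bm a'$ are infinite extensions of~$\bm u$ and $a_m\ne a_m'$, then
		\[ |\theta(\bm a)-\theta(\bm a')|\ge(CmB^m)^{-1}. \]
	\end{enumerate}
\end{lem}
\begin{proof}
	(a) Write $a_n=u_n$ and let $a_{n+1}$ be the new term. Then $a_{n+1}\ge3a_n-1\ge2a_n$. Furthermore,
	\begin{equation}\label{eq:step}
		e_{n+1}=\begin{cases}
			\xi(\vartheta_{n+1}^{n+1}-\vartheta_n^{n+1}), & d=1,\\
			a_n(\vartheta_{n+1}-\vartheta_n), & d=2.
		\end{cases}
	\end{equation}
	Since $|x^{n+1}-y^{n+1}|\ge y^n|x-y|$ for $x,y>0$, both cases give $|\vartheta_{n+1}-\vartheta_n|\le1/a_n$. So the intervals $[\vartheta_m-2/a_m,\vartheta_m+2/a_m]$, $m\ge n$, are nested along any extension. Both assertions follow.

	(b) The nested intervals shrink to a point $\theta=\theta(\bm a)\in J$. Suppose first that $d=1$, and let $k\ge m\ge n$. On $[A^{k+1},\infty)$, the derivative of $x\mapsto x^{m/(k+1)}$ is at most $A^{m-k-1}$. Thus \eqref{eq:step} gives $\xi|\vartheta_{k+1}^m-\vartheta_k^m|\le cA^{m-k-1}$. Summing over~$k$, we get
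	\begin{equation}\label{eq:d1}
		|\xi\theta^m-a_m|\le\frac c{A-1}\qquad(m\ge n).
	\end{equation}
	If $d=2$, then $a_k\ge A^{k-m}a_m$ for $k\ge m\ge n$, and \eqref{eq:step} gives
	\begin{equation}\label{eq:d2}
		|\theta a_m-a_{m+1}|=a_m|\theta-\vartheta_{m+1}|\le\sum_{k>m}\frac{ca_m}{a_k}\le\frac c{A-1}\qquad(m\ge n).
	\end{equation}
	Consequently $\lambda:=\lim_m a_m\theta^{-m}$ exists and
	\[ |\lambda\theta^m-a_m|\le\sum_{k\ge m}\theta^{m-k-1}|a_{k+1}-\theta a_k|\le\frac{c}{(A-1)(\theta-1)}. \]
	Here $\lambda>0$, because $a_m\to\infty$. These estimates use only that $\vartheta_k\ge A$ for $k\ge m$. So, for large~$m$, we may replace~$A$ by any fixed number in $(1,\theta)$. In both cases this yields $\Delta_d(\theta)\le c(\theta-1)^{-d}$.

	(c) We may assume that $m$ is the first index at which the sequences differ. Then $m>n$ and $|a_m-a_m'|\ge1$. Write $\theta,\theta'$ for the two limits. Since $2c/(A-1)<c$, the estimates \eqref{eq:d1} and~\eqref{eq:d2} give
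	\[ \xi|\theta^m-\theta'^m|\ge1-c\quad(d=1),\qquad a_{m-1}|\theta-\theta'|\ge1-c\quad(d=2). \]
	It remains to note that $|\theta^m-\theta'^m|\le mB^m|\theta-\theta'|$ and that, for $d=2$, we have $a_{m-1}\le u_nB^m$.
\end{proof}

\subsection{Linearization and Cantor sets}

Given two extensions $\bm a,\bm a'$ of a word of level~$n$, we shall always write
\begin{equation}\label{eq:by}
	b_j:=a_{n+j}-a'_{n+j},\qquad y_j:=e_{n+j}(\bm a)-e_{n+j}(\bm a')\qquad(j\ge1),
\end{equation}
and $b_j:=0$ for $j\le0$. Note that $b_j\in\Z$ and $|y_j|\le2c<2$.

\begin{lem}\label{l:lin}
	Let $\theta_0>3$, $N\in\N$ and $\omega>0$. If $J$ is a sufficiently short interval containing~$\theta_0$, then any two infinite extensions of any $J$-confined word satisfy
	\[ |y_j-(D_{\theta_0}\bm b)_j|\le\omega\qquad(1\le j\le N). \]
\end{lem}
\begin{proof}
	By Lemmas~\ref{l:mvt} and~\ref{l:basic}(a), $y_j=(D_{\zeta_{n+j}}\bm b)_j$ with $\zeta_{n+j}\in J$. If $B\le\theta_0+1$, induction on~$j$ bounds $|b_1|,\dots,|b_N|$ in terms of $\theta_0$ and~$N$ only. Hence $(D_\zeta\bm b)_j\to(D_{\theta_0}\bm b)_j$ as $\zeta\to\theta_0$, uniformly over all the sequences~$\bm b$ which occur.
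\end{proof}

The lemma also applies to finite extensions, since they can be prolonged. Next we provide words from which the constructions can start.

\begin{lem}\label{l:start}
	For any $J$, any $\ell\in\N$ and any $\rho\in(0,1/2)$, there is a $J$-confined word, of level~$n$ say, whose standard extension satisfies $|e_{n+j}|>\rho$ for $1\le j\le\ell$.
\end{lem}
\begin{proof}
	Fix a transcendental number $\theta_1$ in the interior of~$J$ and a number $\rho'\in(\rho,1/2)$. Put $w=\rho'(1-\theta_1)^{-d}$ and let $\delta>0$. The numbers $\theta_1^j$, $-1\le j\le\ell$, are linearly independent over~$\Q$. By Kronecker's theorem, there is $X>0$ such that the points $(x\theta_1^j)_{-1\le j\le\ell}$ with $0\le x\le X$ are $\delta$-dense in $(\R/\Z)^{\ell+2}$ for the maximum norm.

	For $x\in[0,X]$, define $\tau>0$ by $\xi\tau^n=\xi\theta_1^n+x$. Then $\tau-\theta_1=O(n^{-1}\theta_1^{-n})$, and so
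	\[ \xi\tau^{n+j}=\xi\theta_1^{n+j}+x\theta_1^j+O(1/n)\qquad(-1\le j\le\ell), \]
	uniformly in~$x$. Thus, for every large~$n$, we can choose~$x$ and numbers $a_{n+j}\in r_{n+j}+\Z$ with
	\[ |a_{n+j}-\xi\tau^{n+j}-w|\le2\delta\qquad(-1\le j\le\ell). \]
	As $n\to\infty$, the ratios of this sequence tend to~$\theta_1$. Comparing it with $(\xi\tau^m)$ by Lemma~\ref{l:mvt}, we find
	\[ |e_{n+j}(\bm a)-\rho'|\le2\delta(1+\theta_1)^d+o(1)\qquad(1\le j\le\ell). \]
	For small~$\delta$ and large~$n$, these errors lie in $(\rho,1/2)$ and the word $(a_{n-1},a_n)$ is $J$-confined. Its standard extension then continues with $a_{n+1},\dots,a_{n+\ell}$.
\end{proof}

The last lemma of this section turns a self-reproducing family of words into a dimension estimate.

\begin{lem}\label{l:dim}
	Let $K\ge2$ and $N\ge1$ be integers, and let $\mathcal F$ be a nonempty family of $J$-confined words. Suppose that every word in~$\mathcal F$ has $K$ pairwise incomparable extensions in~$\mathcal F$, each obtained by adding at most $N$ terms. Then
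	\[ \hdim\bigl(E_d(c)\cap J\bigr)\ge\frac{\log K}{N\log B}. \]
\end{lem}
\begin{proof}
	Start from a word in~$\mathcal F$, of level~$n$, and apply the hypothesis repeatedly. This assigns an infinite admissible sequence $\bm a^{\bm i}$ to each $\bm i\in\{1,\dots,K\}^\N$. By Lemma~\ref{l:basic}(b) and its proof, $\bm i\mapsto\theta(\bm a^{\bm i})$ is a continuous map into $E_d(c)\cap J$. Let $\mu$ be the image of the uniform product measure.

	If two codes differ among their first $k$ letters, the corresponding sequences differ at some index $m\le n+kN$. By Lemma~\ref{l:basic}(c), their limits are at distance at least
	\[ \delta_k:=\bigl(C(n+kN)B^{n+kN}\bigr)^{-1}. \]
	So an interval $V$ of length $|V|\in[\delta_{k+1},\delta_k)$ has $\mu(V)\le K^{-k}$. For every $0<s<\log K/(N\log B)$, it follows that $\mu(V)=O(|V|^s)$. The mass distribution principle~\cite[Chapter~4]{Falconer} completes the proof.
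\end{proof}

\section{Proof of Theorem~\ref{t:half}}\label{sc:half}

\subsection{Sketch of the proof}

We work near the rational number $\theta_0=q+q^{1-L}/(dp)$, where $p$ is a large prime and $L$ is much larger still. Suppose that one term of an admissible sequence is rounded the other way. Because $\theta_0$ is so close to an integer, this has almost no effect on the subsequent errors modulo one for nearly $L$ steps. In particular, if the next $\ell=L/3$ steps offer many opportunities to round the other way, these opportunities can be used independently of each other.

After $L$ steps the effect becomes visible: for a while, each altered rounding moves the errors by a nonzero residue modulo~$p$, divided by~$p$. A random subset sum of many nonzero residues is almost uniformly distributed. Hence, whatever the errors would have been without the alterations, each of them now offers a second choice with probability close to $2c-1$. A fixed proportion of the continuations therefore have many opportunities again, and Lemma~\ref{l:dim} applies.

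\subsection{A congruence for the errors}

Fix an integer $q\ge3$. Let $\sigma>0$ be so small that
\[ \kappa:=2c-1-5\sigma>0; \]
in particular, $c-\sigma>1/2$. Fix a prime $p>\max(q,7/\sigma)$. Let $\ell$ be an integer which is large in terms of $c$, $q$, $\sigma$ and~$p$. Among other things, we require
\begin{equation}\label{eq:ell}
	q^{-\ell}\le\sigma,\qquad p\cos(\pi/p)^{\kappa\ell}\le\sigma,\qquad\sigma2^{\kappa\ell}\ge2.
\end{equation}
Put
\[ L:=3\ell,\qquad\eta:=\frac{q^{1-L}}{dp},\qquad\theta_0:=q+\eta, \]
and define numbers $h_j$ by the identity of formal power series
\[ H(z):=\Bigl(\frac{1-qz}{1-\theta_0z}\Bigr)^d=\Bigl(1+\frac{\eta z}{1-\theta_0z}\Bigr)^d=1+\sum_{j\ge1}h_jz^j. \]
In this section, the constants implied by $O(\cdot)$ are absolute.

\begin{lem}\label{l:cong}
	For large $\ell$, the following statements hold.
	\begin{enumerate}[\upshape(a)]
		\item For $1\le j\le5\ell$,
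		\[ 0<h_j\le2q^{j-L}/p\quad\text{and}\quad h_j=q^{j-L}/p+O(\ell q^{-\ell}). \]
		\item There is an interval $J\subset(q,q+1/\ell)$ such that, for any two extensions of any $J$-confined word, the numbers~$y_j$ in~\eqref{eq:by} satisfy
		\begin{equation}\label{eq:cong}
			\Bigl\|y_j+\sum_{1\le i<j}h_{j-i}y_i\Bigr\|\le q^{-L}
		\end{equation}
		for every $j\le5\ell$ for which $y_j$ is defined.
	\end{enumerate}
\end{lem}
\begin{proof}
	(a) Expanding $H$, we get
	\[ h_j=d\eta\theta_0^{j-1}+(d-1)(j-1)\eta^2\theta_0^{j-2}. \]
	Now $d\eta q^{j-1}=q^{j-L}/p$ and $1<\theta_0/q<1+q^{-L}$. Therefore
	\[ h_j=\frac{q^{j-L}}p\bigl(1+O(\ell q^{-L})\bigr)\qquad(1\le j\le5\ell). \]
	Both claims follow, since $j-2L\le-\ell$.

	(b) Let $y_j^0=(D_{\theta_0}\bm b)_j$. Then
	\[ H(z)\sum_{j\ge1}y_j^0z^j=(1-qz)^d\sum_{j\ge1}b_jz^j, \]
	and the right side has integer coefficients. In other words, $y_j^0+\sum_{i<j}h_{j-i}y_i^0\in\Z$. Now apply Lemma~\ref{l:lin} with $N=5\ell$ and $\omega=q^{-L}/(1+h_1+\dots+h_{5\ell})$. Since $q<\theta_0<q+1/\ell$, the interval~$J$ can be taken inside $(q,q+1/\ell)$.
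\end{proof}

We keep this interval $J$ for the rest of the section.

\subsection{An auxiliary family of words}

Let $\mathcal F$ be the family of $J$-confined words whose standard extension satisfies
\[ \sharp\{1\le j\le\ell\colon|e_{n+j}|\ge1-c+\sigma\}\ge\kappa\ell, \]
where $n$ is the level of the word. As $1-c+\sigma<1/2$, Lemma~\ref{l:start} shows that $\mathcal F$ is not empty.

Fix $\bm u\in\mathcal F$, of level~$n$, and let $\bm a'$ be its standard extension. Write
\[ \gamma_j:=e_{n+j}(\bm a'),\qquad I:=\{1\le j\le\ell\colon|\gamma_j|\ge1-c+\sigma\}. \]
For $S\subset I$ and $4\ell<m\le5\ell$, put
\[ t_m(S):=\sum_{i\in S}\sgn(\gamma_i)\,q^{m-i-L}. \]
The exponents here are positive, so every summand is an integer not divisible by~$p$.

\begin{lem}\label{l:flip}
	For each $S\subset I$, there is an extension $\bm a^S$ of~$\bm u$, of level $n+5\ell$, such that the following statements hold.
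	\begin{enumerate}[\upshape(a)]
		\item If $S\ne S'$, then $\bm a^S$ and $\bm a^{S'}$ differ at some index not exceeding $n+\ell$.
		\item $e_{n+j}(\bm a^S)\in(-1/2,1/2]$ for $2\ell<j\le5\ell$.
		\item For $4\ell<m\le5\ell$,
		\[ \bigl\|e_{n+m}(\bm a^S)-\gamma_m-t_m(S)/p\bigr\|\le3/p. \]
	\end{enumerate}
\end{lem}
\begin{proof}
	Let $s_j=-\sgn(\gamma_j)$ for $j\in S$, and $s_j=0$ for all other~$j$. By the definition of~$I$ and the inequality $c-\sigma>1/2$,
	\begin{equation}\label{eq:room}
		|\gamma_j+s_j|\le c-\sigma\qquad(j\ge1).
	\end{equation}
	Write $y_j=e_{n+j}(\bm a^S)-\gamma_j$. We choose the first $2\ell$ new terms of~$\bm a^S$ inductively, so that
	\begin{equation}\label{eq:ys}
		|y_j-s_j|\le q^{j-L}\qquad(1\le j\le2\ell).
	\end{equation}
	Suppose that a word of level $n+j-1$ has been obtained. Provisionally append the next term of its standard extension. Since $|y_i|<2$ and $q\ge3$, Lemma~\ref{l:cong} gives
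	\[ \|y_j\|\le q^{-L}+\frac4p\sum_{1\le k<j}q^{k-L}\le\Bigl(\frac13+\frac2p\Bigr)q^{j-L}\le q^{j-L}. \]
	Adding an integer to the provisional term adds the same integer to~$y_j$. So we can achieve~\eqref{eq:ys}. The resulting sequence is admissible, because \eqref{eq:room} and~\eqref{eq:ell} give
	\[ |e_{n+j}(\bm a^S)|\le|\gamma_j+s_j|+q^{j-L}\le c-\sigma+q^{-\ell}\le c. \]
	From level $n+2\ell$ on, we follow the standard extension. Then (b) holds by construction, and (a) follows from~\eqref{eq:ys}.

	To prove (c), let $4\ell<m\le5\ell$. Lemma~\ref{l:cong}(a) and~\eqref{eq:ys} yield the three estimates
	\begin{align*}
		\sum_{1\le i\le2\ell}h_{m-i}s_i&=-\frac{t_m(S)}p+O(\ell^2q^{-\ell}),\\
		\sum_{1\le i\le2\ell}h_{m-i}|y_i-s_i|&\le\frac{4\ell}p\,q^{m-2L}=O(\ell q^{-\ell}),\\
		\sum_{2\ell<i<m}h_{m-i}|y_i|&\le\frac4p\sum_{1\le k<L}q^{k-L}\le\frac2p.
	\end{align*}
	Inserting them in~\eqref{eq:cong}, we obtain
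	\[ \|y_m-t_m(S)/p\|\le2/p+O(\ell^2q^{-\ell}), \]
	which is at most $3/p$ when $\ell$ is large.
\end{proof}

\begin{lem}\label{l:renew}
	The word $\bm u$ has at least $\sigma2^{\kappa\ell}$ extensions of level $n+4\ell$ which belong to~$\mathcal F$.
\end{lem}
\begin{proof}
	Choose $S$ uniformly at random among the subsets of~$I$, and fix $m$ with $4\ell<m\le5\ell$. For $0<k<p$,
	\[ \bigl|\EE\exp\bigl(2\pi\sqrt{-1}\,kt_m(S)/p\bigr)\bigr|=\prod_{i\in I}\bigl|\cos(\pi kq^{m-i-L}/p)\bigr|\le\cos(\pi/p)^{\kappa\ell}. \]
	By Fourier inversion on $\Z/p\Z$ and~\eqref{eq:ell}, every set $R\subset\Z/p\Z$ satisfies
	\begin{equation}\label{eq:equi}
		\PP\bigl(t_m(S)\bmod p\in R\bigr)\ge\frac{\sharp R}p-\sigma.
	\end{equation}
	We take
	\[ R=\bigl\{t\in\Z/p\Z\colon\|\gamma_m+t/p\|\ge1-c+\sigma+3/p\bigr\}. \]
	The condition asks that $\gamma_m+t/p$ lie in an arc of length $2c-1-2\sigma-6/p$. Thus, whatever the value of~$\gamma_m$,
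	\[ \sharp R/p\ge2c-1-2\sigma-7/p\ge2c-1-3\sigma. \]
	Together with~\eqref{eq:equi} and Lemma~\ref{l:flip}(c), this gives
	\[ \PP\bigl(|e_{n+m}(\bm a^S)|\ge1-c+\sigma\bigr)\ge2c-1-4\sigma=\kappa+\sigma. \]

	Let $Z(S)\in[0,1]$ be the proportion of indices $m\in(4\ell,5\ell]$ for which this event occurs. Then
	\[ \kappa+\sigma\le\EE Z\le\kappa+\PP(Z\ge\kappa), \]
	so at least $\sigma2^{\sharp I}\ge\sigma2^{\kappa\ell}$ sets~$S$ have $Z(S)\ge\kappa$. For each of them, truncate $\bm a^S$ at level $n+4\ell$. The truncation is $J$-confined by Lemma~\ref{l:basic}(a). By Lemma~\ref{l:flip}(b), its standard extension agrees with~$\bm a^S$ up to level $n+5\ell$, so it belongs to~$\mathcal F$. These truncations are distinct by Lemma~\ref{l:flip}(a).
\end{proof}

\subsection{Lower bound for Hausdorff dimension}

\begin{proof}[Proof of Theorem~\ref{t:half}]
	Take $\ell>1/\epsilon$, so that $J\subset(q,q+\epsilon)$. Distinct extensions of the same level are incomparable. By Lemma~\ref{l:renew}, we may therefore apply Lemma~\ref{l:dim} with $K=\lceil\sigma2^{\kappa\ell}\rceil$ and $N=4\ell$. This gives
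	\[ \hdim\bigl(E_d(c)\cap(q,q+\epsilon)\bigr)\ge\frac{\kappa\ell\log2+\log\sigma}{4\ell\log(q+1/\ell)}. \]
	Let $\ell\to\infty$, and then $\sigma\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t:all}}\label{sc:all}

\subsection{Sketch of the proof}

Throughout this section $3/4<c<1$, so that
\[ \beta:=2(1-c)<1/2. \]
Call a $J$-confined word \emph{branching} if it can be extended by one term in two ways. If a $J$-confined word of level $m-1$ is not branching, its next error satisfies
\begin{equation}\label{eq:small}
	|e_m|<1-c,
\end{equation}
since otherwise $a_m-\sgn(e_m)$ would be a second choice.

Suppose that two sequences with a common beginning both stop branching. Then their difference is an integer sequence~$\bm b$ with $|(D_{\theta_0}\bm b)_j|$ at most about~$\beta$. As $\beta<1/2$, a category argument rules this out for a dense set of~$\theta_0$. So, among any three continuations of a word, at least two branch again, and compactness bounds the waiting time.

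\subsection{Integer solutions of the linearized recurrence}

\begin{lem}\label{l:baire}
	Every nonempty open interval $U\subset(3,\infty)$ contains a number~$\theta_0$ with the following property. If $\bm b$ is an integer sequence such that $b_j=0$ for $j\le0$,
	\[ |(D_{\theta_0}\bm b)_j|\le2c\ \text{ for all $j$},\qquad|(D_{\theta_0}\bm b)_j|\le\beta\ \text{ for all large $j$}, \]
	then $\bm b$ is identically zero.
\end{lem}
\begin{proof}
	For $\bm v\in\Z^d$, let $F_{\bm v}$ be the set of $\theta\in\R$ for which there is an integer sequence $\bm x=(x_j)_{j\ge1}$ with
	\[ (x_1,\dots,x_d)=\bm v\quad\text{and}\quad|(D_\theta\bm x)_j|\le\beta\ \text{ for all $j>d$}. \]
	Each $x_j$ stays bounded when $\theta$ does, so a diagonal argument shows that $F_{\bm v}$ is closed. Since $2\beta<1$, induction on~$j$ shows that $x_j$ is determined by~$\theta$ and is a locally constant function on~$F_{\bm v}$.

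	Suppose that $F_{\bm v}$ contains a nondegenerate interval. Then $\bm x$ is the same sequence throughout this interval. The polynomials $\theta\mapsto(D_\theta\bm x)_j$, $j>d$, have degree at most~$d$ and are bounded by~$\beta$ there. Hence their coefficients are uniformly bounded, which means that $\bm x$ is bounded.

	The boundaries $\partial F_{\bm v}$ are countably many nowhere dense closed sets. By Baire's theorem, we can choose $\theta_0\in U$ outside all of them. Let $\bm b$ be as in the statement. A tail of~$\bm b$ shows that $\theta_0\in F_{\bm v}$ for some~$\bm v$. Then $\theta_0$ is an interior point of~$F_{\bm v}$, and so $\bm b$ is bounded. It follows that the series
	\[ \sum_{j\ge1}(D_{\theta_0}\bm b)_jz^j=(1-\theta_0z)^d\sum_{j\ge1}b_jz^j \]
	converges for $|z|<1$ and vanishes at $z=1/\theta_0$. If $\bm b$ were not zero, the first nonzero coefficient on the left would be an integer. This would force
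	\[ 1\le2c\sum_{k\ge1}\theta_0^{-k}=\frac{2c}{\theta_0-1}<1, \]
	which is absurd.
\end{proof}

\subsection{Branching words}

Fix $U$, and let $\theta_0\in U$ be given by Lemma~\ref{l:baire}.

\begin{lem}\label{l:wait}
	For every $T\in\N$, there are an integer $M>T$ and an interval $J\subset U$, containing $\theta_0$ in its interior, with the following property. Let $\bm a,\bm a'$ be infinite extensions of a $J$-confined word of level~$n$ which differ at some index not exceeding $n+T$. Then at least one of them begins with a branching word whose level lies in $[n+T,n+M)$.
\end{lem}
\begin{proof}
	For each $M>T$, let $J_M\subset U$ be an interval centred at~$\theta_0$ which satisfies Lemma~\ref{l:lin} with $N=M$ and $\omega=1/M$. Assume that the assertion fails for every pair $(M,J_M)$, and let $\bm b^{(M)}$ be the difference~\eqref{eq:by} of two sequences for which it fails. One of the first $T$ terms of $\bm b^{(M)}$ is nonzero. By Lemma~\ref{l:lin} and~\eqref{eq:small},
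	\[ |(D_{\theta_0}\bm b^{(M)})_j|\le\begin{cases}
		2c+1/M, & 1\le j\le M,\\
		\beta+1/M, & T<j\le M.
	\end{cases} \]
	For each fixed~$j$, the integers $b^{(M)}_j$ are therefore bounded. A subsequence of the $\bm b^{(M)}$ converges termwise to a nonzero integer sequence, and this limit contradicts Lemma~\ref{l:baire}.
\end{proof}

\subsection{Lower bound for Hausdorff dimension}

\begin{proof}[Proof of Theorem~\ref{t:all}]
	Apply Lemma~\ref{l:wait} with $T=1$ to get $M_1$ and~$J_1$, and then with $T=M_1$ to get $M_2$ and~$J_2$. Let $J=[A,B]=J_1\cap J_2$, and let $\mathcal F$ be the family of $J$-confined branching words. It is not empty, by Lemma~\ref{l:start} with $\ell=1$ and $\rho=1-c$.

	Let $\bm u\in\mathcal F$ have level~$n$. Choose two infinite extensions of~$\bm u$ which differ at the index $n+1$. One of them begins with a branching word whose level lies in $[n+1,n+M_1)$. Consequently, $\bm u$ has three distinct extensions of level $n+M_1$. Prolong them to infinite admissible sequences. By the choice of~$M_2$, at most one of these three fails to begin with a branching word whose level lies in $[n+M_1,n+M_2)$. The other two provide incomparable extensions of~$\bm u$ in~$\mathcal F$.

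	Thus Lemma~\ref{l:dim} applies with $K=2$ and $N=M_2$, and
	\[ \hdim\bigl(E_d(c)\cap U\bigr)\ge\frac{\log2}{M_2\log B}>0. \qedhere \]
\end{proof}

\end{document}
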